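\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title[Closed forms of stable densities]{$\alpha$-stable densities are elementary only in the cases of Gauss, Cauchy and L\'evy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which stable densities have a closed form. Only those of Gauss, Cauchy and L\'evy are elementary. A density of rational index $p/q\neq1$ can be obtained from linear differential equations of order $\max(p,q)-1$, and not from equations of lower order. A density of irrational index, or a skewed density of index one, satisfies no algebraic differential equation. We also treat the fractional heat kernel in every dimension.
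\end{abstract}
\maketitle

\section{Introduction}
Stable laws are defined by their Fourier transforms. Three of them, named after Gauss, Cauchy and L\'evy, have elementary densities:
$$\frac{e^{-x^2/4}}{2\sqrt\pi},\qquad \frac1{\pi(1+x^2)},\qquad \frac{e^{-1/(4x)}}{2\sqrt{\pi x^3}}\,{\bf 1}_{x>0}.$$
It is commonly stated that the others have no closed form, but we know of no proof.

The lack of a formula is the main obstacle to any property which has to be read on the density. An example is Bondesson's conjecture \cite{bond} that the positive stable density $g_\alpha$ is hyperbolically completely monotone for $\alpha\leq1/2$. Fourati \cite{four} proved it outside $]1/4,1/3[$. She continued $G_\alpha(x)=x^{-1/\alpha}g_\alpha(x^{-(1-\alpha)/\alpha})$ to the slit plane and studied its argument $-\pi\theta$ on the cut (see also \cite{four2}). Bosch and Simon \cite{BS} then settled the conjecture with infinite products of Beta variables.

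The known results on closed forms are positive ones. Zolotarev \cite{zol} expressed the densities of index $1/2$ by Fresnel integrals, and some of index $1/3$, $2/3$ and $3/2$ by Bessel and Whittaker functions (see also \cite{GF}). For other rational indices there are sums of generalized hypergeometric functions \cite{HP,PG}. In this paper we show that these results cannot be improved.

\begin{theorem}\label{main}
Let $f$ be a stable density of index $\alpha\in]0,2]$, with any skewness, restricted to an open interval on which it is analytic and positive.\par
(i) $f$ is elementary if and only if the law is an affine image of the law of Gauss, Cauchy or L\'evy.\par
(ii) Let $\alpha=p/q\neq1$ in lowest terms and $n\geq1$. Then $f$ can be obtained by solving successively algebraic equations and linear differential equations of order at most $n$ if and only if
$$n\geq\max(p,q)-1.$$\par
(iii) If $\alpha$ is irrational, or if $\alpha=1$ and $f$ is not a Cauchy density, then $f$ satisfies no algebraic differential equation.
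\end{theorem}

Thus, apart from the Cauchy law, quadratures suffice exactly for $\alpha\in\{1/2,2\}$. The special functions of second order (Airy, Bessel, Whittaker, ${}_2F_1$ and so on), with their integrals and compositions, suffice exactly for
$$\alpha\in\{1/3,\ 1/2,\ 2/3,\ 3/2,\ 2\}.$$
Case (iii) includes the Landau density. It rules out every finite formula built from hypergeometric, Meijer, elliptic, Lambert or Painlev\'e functions. We shall see that the same holds for Fourati's function $\theta$ when $\alpha$ is irrational.

Let now $p_d(|x|)$ be the density on ${\bf R}^d$ with Fourier transform $e^{-|\xi|^\alpha}$, that is, the heat kernel of the fractional Laplacian at time one.

\begin{theorem}\label{heat}
Let $d\geq1$ and $\alpha\in]0,2]$. The function $p_d$ is elementary if and only if $\alpha\in\{1,2\}$. It can be obtained by quadratures if and only if $\alpha\in\{1,2\}$, or $\alpha=1/2$ and $d$ is odd. It satisfies an algebraic differential equation if and only if $\alpha$ is rational.
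\end{theorem}

For the proof we write a density of index $\alpha\neq1$ as a difference $W(z)-W(\mu z)$, where $W$ is an entire function and $|\mu|=1$. For irrational $\alpha$, a two-sided density has an expansion which diverges at a rate forbidden to solutions of differential equations. The corresponding expansion of a one-sided density is zero, but its continuation across the cut produces two-sided densities, as observed in \cite{four}. For rational $\alpha$ we eliminate $\mu$ and apply Katz's results \cite{katz} on differential Galois groups.

Sections 2 to 4 contain the definitions and the formulas of Zolotarev, and section 5 a lemma on divergent series. Irrational indices are treated in sections 6 and 7, the index one in section 8 and rational indices in section 9. The two theorems are proved in sections 10 and 11.

\section{Closed forms}
We fix the vocabulary, and refer to \cite{ros,rub,vdPS} for details. We work with meromorphic germs at a point of ${\bf C}$. A \emph{tower} is a chain
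$${\bf C}(x)=K_0\subset K_1\subset\dots\subset K_J$$
of fields of such germs, where $K_j$ is generated over $K_{j-1}$ by a germ $u_j$ and its derivatives.

A germ is \emph{elementary} if it lies in a tower in which each $u_j$ is algebraic over $K_{j-1}$, or is the exponential or a logarithm of an element of $K_{j-1}$. It has \emph{level at most $n$}, where $n\geq1$, if it lies in a tower in which each $u_j$ is algebraic over $K_{j-1}$ or solves an equation
$$u^{(k)}+v_1u^{(k-1)}+\dots+v_ku=v,\qquad k\leq n,\quad v,v_i\in K_{j-1}.$$
Level one means obtained by quadratures, or Liouvillian. Finally, a germ or a formal power series $f$ is \emph{differentially algebraic} (DA in short) if $P(x,f,f',\dots,f^{(k)})=0$ for some nonzero complex polynomial $P$. The following facts are classical.

\begin{prop}\label{basic}\ \par
(i) Each of these classes of germs is stable under field operations, differentiation and composition.\par
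(ii) Elementary germs have level one, and germs of finite level are DA.\par
(iii) If a germ lies in one of the classes, so do its continuations to nearby points. The property DA is preserved by any analytic continuation.\par
(iv) (Liouville) The primitives of $e^{-x^2/4}$ are not elementary.
\end{prop}

In the rest of the paper $D$ denotes the Euler operator $z\frac{d}{dz}$, whatever the name of the variable.

\section{Stable random variables}
For $\alpha\neq1$, let $g_{\alpha,\rho}$ be the density whose characteristic function at $t>0$ is
\begin{equation}\label{cf}
\exp\left(-t^\alpha e^{i\pi\alpha(1/2-\rho)}\right).
\end{equation}
Here $\rho\in[0,1]$ if $\alpha<1$, and $\rho\in[1-1/\alpha,1/\alpha]$ if $\alpha>1$. Every stable law of index $\alpha$ is an affine image of one of these, and $g_{\alpha,\rho}(-x)=g_{\alpha,1-\rho}(x)$. For $\alpha<1$ the positive stable density is $g_\alpha=g_{\alpha,1}$.

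\begin{theorem}{(Zolotarev, \cite{zol}, Chapter 2)}\par
(i) For $\alpha<1$ and $x>0$,
\begin{equation}\label{zolo}
g_{\alpha,\rho}(x)=\frac1{\pi x}\,\Im\int_0^\infty\exp\left(-y-e^{-i\pi\alpha\rho}x^{-\alpha}y^\alpha\right)dy.
\end{equation}\par
(ii) For $\alpha>1$ and $x>0$,
\begin{equation}\label{dual}
g_{\alpha,\rho}(x)=x^{-1-\alpha}g_{1/\alpha,\alpha\rho}(x^{-\alpha}).
\end{equation}\par
(iii) A stable law of index one which is not a Cauchy law is an affine image of a law with density
\begin{equation}\label{one}
f_c(x)=\frac1\pi\int_0^\infty e^{-xy-y\log y}\sin(cy)\,dy,\qquad c\geq\pi.
\end{equation}
\end{theorem}

Affine maps and powers are elementary, and so are their inverses. By Proposition \ref{basic}, it is therefore enough to study the functions $f_c$, and the functions $g_{\alpha,\rho}$ on $]0,+\infty[$ for $\alpha\in]0,1[$ and $\rho\in]0,1]$.

\section{The function $W_\alpha$}
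For $\alpha\in]0,1[$ and $|\mu|=1$, consider the entire functions
\begin{equation}\label{W}
W_\alpha(z)=\int_0^\infty e^{-y+zy^\alpha}dy=\sum_{n\geq0}\frac{\Gamma(1+n\alpha)}{n!}z^n
\end{equation}
and
$$\Delta_\mu(z)=W_\alpha(z)-W_\alpha(\mu z).$$
Formula (\ref{zolo}) becomes
\begin{equation}\label{gDelta}
2i\pi x\,g_{\alpha,\rho}(x)=\Delta_\mu(z),\qquad \mu=e^{2i\pi\alpha\rho},\quad z=-e^{-i\pi\alpha\rho}x^{-\alpha}.
\end{equation}
Hence a germ of $g_{\alpha,\rho}$ lies in one of the classes of section 2 exactly when the corresponding germ of $\Delta_\mu$ does. Note that $\mu\neq1$, since $0<\alpha\rho<1$.

\section{Divergent series}
The \emph{order} of a formal series $\sum a_nw^n$ is the number
$$s=\limsup_{n\to\infty}\frac{\log|a_n|}{n\log n}.$$
A series is \emph{divergent} if its radius of convergence is zero, and then $s\geq0$. The next lemma belongs to the theory of Gevrey series developed by Ramis \cite{ramis} for linear equations, and by Malgrange \cite{mal} and Sibuya \cite{sib} for nonlinear ones. We give a direct proof of the form we need, using P\'olya's method of peaks.

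\begin{lemma}\label{gap}
If a divergent series of finite order $s$ is DA, then $s$ is a positive rational number.
\end{lemma}

{\sl Proof.} Let $\hat f$ be the series, and suppose that $s$ is zero or irrational. Choose an equation $P(w,\hat f,D\hat f,\dots,D^\ell\hat f)=0$ with $\ell$ minimal, and then with minimal degree in the last variable. The partial derivative of $P$ in this variable, evaluated on $\hat f$, is a nonzero series. Let $k$ be its valuation.

Write $\hat f$ as the sum of a polynomial and of $w^{k+1}h$, where $h=\sum_{n\geq1}h_nw^n$. The series $h$ is divergent of order $s$. Expand $P$ around the polynomial part and divide by $w^{k+1}$. Up to a polynomial in $w$, this gives
\begin{equation}\label{red}
\sum_{j=0}^kw^jP_j(D)h=w^{k+1}Q(w,h,Dh,\dots,D^\ell h).
\end{equation}
Here $Q$ and the $P_j$ are polynomials. By the choice of $k$, the degrees $d_j$ of the $P_j$ satisfy $d_k=\ell$ and $d_j<\ell$ for $j<k$ (with $d_j=-\infty$ if $P_j=0$). The maximum of $d_j-js$ is attained at a single index $j_0$. Indeed this is clear for irrational $s$, and $j_0=k$ for $s=0$.

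Put $b_m=(m^{\ell+2}|h_m|)^{1/m}$. This sequence is unbounded and $\limsup\log b_m/\log m=s$. There is a sequence of integers $N\to\infty$ such that
$$b_N=\max_{m\leq N}b_m\to\infty,\qquad b_N=N^{s+o(1)}.$$
To get it, take indices $N'$ which realize the upper limit, and let $N$ maximize $b_m$ over $m\leq N'$. Next let $n\geq N$ maximize $b_m/m^{s+1}$ over $m\geq N$, and put $R=b_n$. Since $R\geq b_N(n/N)^{s+1}$, we have
\begin{equation}\label{R}
R\to\infty,\qquad R=n^{s+o(1)}.
\end{equation}
Moreover $b_m\leq R$ for $m\leq n$, and $b_m\leq R(m/n)^{s+1}$ for $m\geq n$. Therefore, with $C$ independent of $n$,
$$|h_n|=R^nn^{-\ell-2},\qquad |h_m|\leq CR^mm^{-\ell-2}\quad(1\leq m\leq n+k).$$
In this range, the coefficient of $w^m$ in each of $h,\dots,D^\ell h$ is $O(R^mm^{-2})$. The same holds for their products, because $\sum_{0<i<m}i^{-2}(m-i)^{-2}=O(m^{-2})$.

Now take the coefficient of $w^{n+j_0}$ in (\ref{red}) and divide it by $R^{n+j_0}n^{-\ell-2}$. The right side gives $O(n^\ell R^{-k-1})=o(n^{d_k}R^{-k})$. On the left side, the term of index $j$ gives $O(n^{d_j}R^{-j})$, and the term of index $j_0$ has modulus equivalent to a positive multiple of $n^{d_{j_0}}R^{-j_0}$. By (\ref{R}) and the choice of $j_0$, all the other terms are negligible with respect to this one. This is a contradiction. \qed

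\medskip

We shall apply the lemma to functions which are $C^\infty$ on $[0,\varepsilon[$ and analytic on $]0,\varepsilon[$. If such a function is DA, then its Taylor series at $0$ satisfies the same equation.

\section{Behaviour near $0$}
\begin{prop}\label{two}
If $\alpha\in]0,1[$ is irrational and $\rho\in]0,1[$, then $g_{\alpha,\rho}$ is not DA on $]0,+\infty[$.
\end{prop}

{\sl Proof.} By (\ref{cf}) and Fourier inversion, $g_{\alpha,\rho}$ is $C^\infty$ on ${\bf R}$, and its Taylor series at $0$ is
\begin{equation}\label{taylor}
\frac1{\pi\alpha}\sum_{n\geq0}M_n\sin(\pi(n+1)\rho)\,(-x)^n,\qquad M_n=\frac{\Gamma((n+1)/\alpha)}{n!}.
\end{equation}
The sines do not tend to zero, since $\rho$ is not an integer. By Stirling's formula the order is $1/\alpha-1$, which is positive and irrational. Lemma \ref{gap} applies. \qed

\section{Behaviour on the cut}
In this section $\alpha\in]0,1[$ is irrational and $\mu=e^{2i\pi\alpha}$. For $\rho=1$ the series (\ref{taylor}) vanishes. Fourati \cite{four} noticed that, for $\alpha\in[1/3,1/2]$, the sum of the two boundary values of $G_\alpha$ is essentially a two-sided density. We use the same idea with more turns around the origin.

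\begin{prop}\label{onesided}
The function $g_\alpha$ is not DA on $]0,+\infty[$.
\end{prop}

{\sl Proof.} Otherwise $\Delta_\mu$ is DA by (\ref{gDelta}), and so is
$$\Delta_{\mu^k}(z)=\sum_{j=0}^{k-1}\Delta_\mu(\mu^jz)$$
for every $k\geq1$. Choose $k$ such that $\rho=k-1/\alpha$ lies in $]0,1[$. Then $\mu^k=e^{2i\pi\alpha\rho}$, so that $g_{\alpha,\rho}$ is DA. This contradicts Proposition \ref{two}. \qed

\medskip

The function $\theta$ of \cite{four} is defined by $G_\alpha(-r^+)=|G_\alpha(-r^+)|e^{-i\pi\theta(r)}$, where $G_\alpha(-r^+)$ is the limit from the upper half-plane. By (\ref{gDelta}),
$$2i\pi r\,G_\alpha(-r^+)=W_\alpha(z)-W_\alpha(\mu^{-1}z),\qquad z=r^{1-\alpha}.$$
Dividing $G_\alpha(-r^+)$ by its conjugate, we get
\begin{equation}\label{theta}
e^{-2i\pi\theta(r)}=\Delta_\mu(\mu^{-1}z)/\Delta_\mu(z).
\end{equation}

\begin{prop}
The function $\theta$ is not DA.
\end{prop}

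{\sl Proof.} Suppose it is. By (\ref{theta}), all the quotients $\Delta_\mu(\mu^jz)/\Delta_\mu(z)$ with $j\in{\bf Z}$ are DA. Summing them, we see that
$$\frac{W_\alpha(\mu^{-k}z)-W_\alpha(\mu^kz)}{\Delta_\mu(z)}$$
is DA for all $k\geq1$. The powers of $\mu$ are dense in the circle, so we can choose $k$ with $\mu^k=e^{i\pi\alpha\rho}$ and $\rho\in]0,1/2[$. Use $k$ and $2k$, with $z=-x^{-\alpha}$. It follows that $T=g_{\alpha,2\rho}/g_{\alpha,\rho}$ is DA.

Put $s=1/\alpha-1$ and let $\sum t_jx^j$ be the Taylor series of $T$ at $0$. Its order is at most $s$, because bounds of the form $C^{n+1}n!^s$ on the coefficients are preserved by products and inverses. By Lemma \ref{gap}, its order is strictly less than $s$. On the other hand $M_{n-j}\leq C^j((n-j)!/n!)^sM_n$. Dominated convergence then gives
$$\frac1{M_n}\sum_{j=1}^n|t_j|M_{n-j}\leq\sum_{j=1}^n\frac{C^j|t_j|}{j!^s}\binom nj^{-s}\longrightarrow0.$$
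Comparing coefficients in $g_{\alpha,2\rho}=Tg_{\alpha,\rho}$, we find that $\sin(2\pi n\rho)-t_0\sin(\pi n\rho)$ tends to zero. This is impossible, since $0<\pi\rho<2\pi\rho<\pi$. \qed

\section{Behaviour at infinity for $\alpha=1$}
\begin{prop}\label{landau}
The function $f_c$ of (\ref{one}) is not DA.
\end{prop}

{\sl Proof.} The following change of variable removes the logarithms from the expansion at $+\infty$. For $w\in]0,1]$, the substitution $y=wu$ in (\ref{one}) gives
$$F(w):=\frac\pi w\,f_c\left(\frac1w-\log w\right)=\Im\int_0^\infty e^{-u+wu(ic-\log u)}du.$$
It is enough to show that $F$ is not DA. Since $-u\log u\leq1$, this function is $C^\infty$ on $[0,1]$ and
$$|F^{(n)}(w)|\leq e\int_0^\infty e^{-u}u^n(c+|\log u|)^ndu.$$
For $u\leq1$ the integrand is at most $(c+1)^n$. For $u\geq1$ we use $\log u\leq\log n+u/n$ and $c\geq2$, which give $(c+\log u)^n\leq(c+\log n)^ne^{u/2}$. Hence
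\begin{equation}\label{denjoy}
\sup_{[0,1]}|F^{(n)}|\leq n!\,(C\log n)^n,\qquad n\geq2.
\end{equation}
The Taylor series of $F$ at $0$ thus has order at most zero. By Lemma \ref{gap}, it only remains to prove that it diverges.

Suppose that it converges near $0$, with sum $F_0$. Then $F-F_0$ is flat at $0$ and satisfies bounds of the form (\ref{denjoy}) on some interval $[0,\varepsilon]$. As $\sum1/(n\log n)=\infty$, the Denjoy--Carleman theorem (\cite{hor}, Theorem 1.3.8) gives $F=F_0$ there. Therefore
$$\pi f_c(e^v+v)=e^{-v}F_0(e^{-v})$$
for large real $v$. Since $f_c$ is entire, this holds in a right half-plane. Replacing $v$ by $v+2i\pi$, we get $f_c(x+2i\pi)=f_c(x)$ for all $x$. This says that the Laplace transform of $e^{-y\log y}\sin(cy)(e^{-2i\pi y}-1)$ vanishes, which is absurd. \qed

\section{The level of $\Delta_\mu$ is $q-1$ for $\alpha=p/q$}
We use the Picard--Vessiot theory as presented in \cite{vdPS}. If $G$ is a linear algebraic group, we denote by $N(G)$ the last term of the derived series of its identity component $G^0$. It is a connected, perfect and normal subgroup of $G$. The argument of the next lemma goes back to Singer \cite{singer}.

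\begin{lemma}\label{galois}
Let $U$ be the space of local solutions of a homogeneous linear equation in $D$ with coefficients in ${\bf C}(z^e)$, where $e\geq1$ is an integer. Let $G$ be its Galois group over this field. Assume that no simple quotient of the Lie algebra of $N=N(G)$ embeds in $\mathfrak{gl}_n$. Then every element of $U$ of level at most $n$ is fixed by $N$.
\end{lemma}

{\sl Proof.} Take a tower containing the given element, and put $K_{-1}={\bf C}(z^e)$. Move the base point to a nearby point at which all the equations involved are nonsingular. Then enlarge the tower by adjoining at each step all the solutions of the equation of that step. Each $K_j/K_{j-1}$ is now a Picard--Vessiot extension. Its group $H_j$ is finite, or is a closed subgroup of the affine group of ${\bf C}^k$ with $k\leq n$.

Let $G_j\subset G$ be the Galois group of $K_j\langle U\rangle$ over $K_j$. The Galois group of $K_j\langle U\rangle$ over $K_{j-1}$ maps onto $G_{j-1}$, and it maps onto $H_j$ with kernel $G_j$. Hence $G_j$ is normal in $G_{j-1}$, and $G_{j-1}/G_j$ is a quotient of $H_j$.

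Suppose that $N\subset G_{j-1}$. The image of $N$ in $G_{j-1}/G_j$ is connected and perfect. If it were not trivial, its Lie algebra would have a simple quotient. By Levi's theorem this quotient would embed in the Lie algebra of $H_j$, hence in $\mathfrak{gl}_n$, which is excluded. So $N\subset G_j$. By induction $N$ lies in the last group $G_J$, which fixes the given element. \qed

\medskip

The groups we need are given by the following result.

\begin{theorem}{(Katz, \cite{katz}, Chapter 3, in particular Theorems 3.4 and 3.6)}\label{Katz}

Let $A$ and $B$ be polynomials of degrees $\nu>m\geq0$, with $\nu\geq2$. Let ${\bf a}$ and ${\bf b}$ be the multisets in ${\bf C}/{\bf Z}$ formed by their roots divided by $e$. Assume that ${\bf a}$ and ${\bf b}$ are disjoint, and that no nonzero translation preserves ${\bf a}$. Let $G\subset GL_\nu$ be the Galois group over ${\bf C}(z^e)$ of
$$A(D)y=z^eB(D)y,$$
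and let $S$ be the derived group of $G^0$.\par
(i) $S$ is semisimple and acts irreducibly. In particular $S=N(G)$.\par
(ii) If $\nu-m$ is odd, then $S=SL_\nu$.\par
(iii) If $\nu-m$ is even, then $S$ is $SL_\nu$, $SO_\nu$ or $Sp_\nu$, except possibly when $\nu-m=6$ and $\nu\in\{7,8,9\}$.\par
(iv) If $\nu$ and $m$ are even, ${\bf a}=-{\bf a}$, ${\bf b}=-{\bf b}$, and ${\bf a}$ and ${\bf b}$ have the same sum in ${\bf C}/{\bf Z}$, then $G$ preserves a symplectic form.
\end{theorem}

Let now $\alpha=p/q\in]0,1[$ be in lowest terms, and write $W=W_\alpha=\sum c_nz^n$. Put
$$A(t)=\prod_{j=1}^{q-1}(t-j),\qquad B(t)=\alpha\prod_{l=1}^{p-1}(\alpha t+l),\qquad L=A(D)-z^qB(D).$$
By (\ref{W}) we have $A(n+q)c_{n+q}=B(n)c_n$. Split $W=Y_0+\dots+Y_{q-1}$ according to the class of $n$ modulo $q$. The recursion gives
\begin{equation}\label{ode}
LW=LY_0=A(0)\neq0,\qquad LY_1=\dots=LY_{q-1}=0.
\end{equation}
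Thus $Y_1,\dots,Y_{q-1}$ is a basis of the kernel $V$ of $L$, and $Y_0,\dots,Y_{q-1}$ is a basis of the kernel $U$ of $DL$. Subtracting from $LW=A(0)$ the same equation written at $\mu z$, we also get
\begin{equation}\label{elim}
\left(A(D)-\mu^qz^qB(D)\right)\Delta_\mu=(1-\mu^q)\,z^qB(D)W.
\end{equation}

\begin{lemma}\label{lower}
If $1\leq n<q-1$, then neither $W$ nor any nonzero element of $V$ has a germ of level at most $n$.
\end{lemma}

{\sl Proof.} Apply Theorem \ref{Katz} to $L$, with $e=q$. Here
$${\bf a}=\{j/q:0<j<q\},\qquad {\bf b}=\{-l/p:0<l<p\}.$$
These sets are disjoint because $p$ and $q$ are coprime. The set ${\bf a}$ is a cyclic group with one point removed, so no nonzero translation preserves it. If $q-p$ is odd, then $S=SL_{q-1}$. If $q-p$ is even, then $p$ and $q$ are odd and (iv) applies. The exceptions in (iii) would be $p/q=2/8$, $3/9$ or $4/10$, which are not in lowest terms. Hence $S=Sp_{q-1}$. In both cases the Lie algebra of $S$ is simple, and its smallest nontrivial representation has dimension $q-1$.

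Let $G$ be the Galois group of $DL$ over ${\bf C}(z^q)$, and $N=N(G)$. The group $G$ preserves $V$ and acts trivially on $U/V$, since $LU={\bf C}$. So the restriction to $V$ has an abelian kernel, and it maps $N$ onto $S$. The only simple quotient of the Lie algebra of $N$ is therefore the Lie algebra of $S$. By Lemma \ref{galois}, the elements of $U$ of level at most $n$ lie in the fixed space $U^N$. Moreover $U^N\cap V=\{0\}$, which proves the claim for $V$.

The rotation $\sigma y(z)=y(e^{2i\pi/q}z)$ commutes with $D$, fixes ${\bf C}(z^q)$ and preserves the space $U$ of entire functions. It is thus an element of $G$, and it preserves $U^N$ because $N$ is normal. Since $W-\sigma W$ is a nonzero element of $V$, we conclude that $W\notin U^N$. \qed

\begin{prop}\label{level}
Let $\mu\neq1$ and $n\geq1$. A germ of $\Delta_\mu$ has level at most $n$ if and only if $n\geq q-1$.
\end{prop}

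{\sl Proof.} By (\ref{ode}), $W(z)$ and $W(\mu z)$ solve linear equations of order $q-1$, so the condition is sufficient. Suppose that $\Delta_\mu$ has level at most $n<q-1$. If $\mu^q=1$, then $\Delta_\mu=\sum_j(1-\mu^j)Y_j$ is a nonzero element of $V$. If $\mu^q\neq1$, then $B(D)W$ has level at most $n$ by (\ref{elim}). So does $W$, because $B(D)$ is a product of first order operators. Both cases contradict Lemma \ref{lower}. \qed

\section{The closed forms of stable densities}
We can now prove Theorem \ref{main}. Part (iii) follows from Propositions \ref{two}, \ref{onesided} and \ref{landau}, with (\ref{dual}) for $\alpha>1$. Part (ii) follows from (\ref{gDelta}) and Proposition \ref{level}, since duality exchanges $p$ and $q$.

For (i), an elementary function has level one. Apart from the laws of Gauss and Cauchy, this leaves only $\alpha=1/2$, and we must exclude $\rho\in]0,1[$. In that case $\mu^2=e^{2i\pi\rho}\neq1$ and $B=1/2$. If $\Delta_\mu$ were elementary, then $W_{1/2}$ would be elementary by (\ref{elim}). But (\ref{ode}) reads $zW'-W-z^2W/2=-1$, that is,
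\begin{equation}\label{erf}
W_{1/2}(z)=1+ze^{z^2/4}E(z),\qquad E'(z)=\tfrac12e^{-z^2/4}.
\end{equation}
The function $E$ is not elementary, by Proposition \ref{basic}. \qed

\section{The fractional heat kernel}
We prove Theorem \ref{heat}. The kernels of Poisson and Gauss are elementary, so we assume that $\alpha\notin\{1,2\}$. We use the classical relation between radial Fourier transforms
\begin{equation}\label{step}
p_{d+2}(r)=-\frac1{2\pi r}\,p_d'(r).
\end{equation}
It shows that the level of $p_d$, and the property DA, depend only on the parity of $d$.

\begin{lemma}
Theorem \ref{heat} holds for odd $d$.
\end{lemma}

{\sl Proof.} Since $p_1=g_{\alpha,1/2}$, Theorem \ref{main} gives everything except the fact that $p_d$ is not elementary for $\alpha=1/2$. In this case $\mu=i$ in (\ref{gDelta}), and $r^{-1}\frac d{dr}$ is a multiple of $z^5\frac d{dz}$. By (\ref{erf}), (\ref{step}) and induction,
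$$p_d=R_0+R_1e^{z^2/4}E(z)+R_2e^{-z^2/4}E(iz),$$
where the $R_j$ are rational functions of $z$ and $R_1R_2\neq0$. Divide by $R_2e^{-z^2/4}$ and differentiate. The right side becomes $(R_1R_2^{-1}e^{z^2/2})'E(z)$ plus an elementary function, and the factor of $E$ is not zero. So $E$ would be elementary if $p_d$ were. \qed

\medskip

For even $d$ it is enough to show that $p_2$ is DA exactly for rational $\alpha$, and that it never has level one. Put $\beta=\alpha/2$. The function $p_2$ is $C^\infty$ at $0$, and Fourier inversion gives its Taylor series
\begin{equation}\label{s0}
\frac1{2\pi\alpha}\sum_{n\geq0}\frac{\Gamma((n+1)/\beta)}{n!^2}\,(-r^2/4)^n.
\end{equation}
For $\alpha>1$ this series converges to $p_2$. On the other hand, subordination gives $p_2(r)=\int_0^\infty(4\pi t)^{-1}e^{-r^2/(4t)}g_\beta(t)dt$. With $z=(2/r)^\alpha$, this reads
$$\pi^2r^2p_2(r)=\int_0^\infty e^{-u}\,\Im W_\beta(-e^{-i\pi\beta}zu^\beta)\,du.$$
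All the derivatives of $v\mapsto W_\beta(-e^{-i\pi\beta}v)$ are bounded on $[0,+\infty[$. This is seen by moving the integral (\ref{W}) to the ray $\arg y=\pi/2-\varepsilon$, on which $\Re(e^{-i\pi\beta}y^\beta)\geq0$ for small $\varepsilon$. The right side is therefore $C^\infty$ in $z\geq0$, with Taylor series
\begin{equation}\label{sinf}
\sum_{n\geq1}(-1)^{n-1}\frac{\Gamma(1+n\beta)^2}{n!}\sin(\pi n\beta)\,z^n.
\end{equation}
For $\alpha<1$, termwise integration shows that this series converges to $\pi^2r^2p_2$.

For $\alpha<1$ the series (\ref{s0}) has order $1/\alpha-1$ in the variable $r$. For $\alpha>1$ the series (\ref{sinf}) has order $\alpha-1$. By Lemma \ref{gap}, $p_2$ is not DA when $\alpha$ is irrational. The next lemma completes the proof.

\begin{lemma}
If $\beta=p/q$ is in lowest terms, then $p_2$ is DA and does not have level one.
\end{lemma}

{\sl Proof.} Suppose first that $\alpha<1$, so that $2p<q$. The recursion on the coefficients shows that the sum of (\ref{sinf}) solves $A(D)y=z^qB(D)y$, with
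$$A(t)=\prod_{j=1}^{q-1}(t-j),\qquad B(t)=(-1)^{p+q}\beta(\beta t+p)\prod_{l=1}^{p-1}(\beta t+l)^2.$$
The degrees are $q-1>2p-1\geq1$. The hypotheses of Theorem \ref{Katz} are checked as in Lemma \ref{lower}.

Suppose next that $\alpha>1$, so that $p<q<2p$. As a function of $z=-r^2/4$, the sum of (\ref{s0}) solves $A(D)y=z^pB(D)y$, with
$$A(t)=(t-p+1)\prod_{l=0}^{p-2}(t-l)^2,\qquad B(t)=\frac1\beta\prod_{j=1}^{q-1}\left(\frac{t+1}\beta+j\right).$$
The degrees are $2p-1>q-1\geq2$. The roots of $A$ are integers and those of $B$ are not, so ${\bf a}$ and ${\bf b}$ are disjoint. Exactly one point of ${\bf a}$ is simple, so no nonzero translation preserves ${\bf a}$.

In both cases $p_2$ is DA, and $N(G)$ fixes no nonzero solution, by Theorem \ref{Katz} (i). No simple Lie algebra embeds in $\mathfrak{gl}_1$, so Lemma \ref{galois} applies with $n=1$. \qed

\begin{remark}
Parts (ii) and (iii) of Theorem \ref{main} hold also for the distribution functions, since taking a primitive changes neither the level nor the property DA. The distribution functions of Gauss and L\'evy are error functions. The Cauchy laws are therefore the only stable laws with an elementary distribution function.
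\end{remark}

\end{document}
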